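# A short proof of the Carlson–Thévenaz theorem on torsion endotrivial modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlson and Thévenaz proved that the group of endotrivial modules of a finite $p$-group is detected on elementary abelian subgroups of rank 2, and so is torsion-free, unless the group is cyclic, quaternion or semidihedral. We give a short proof of the full theorem. The main step is a single inequality, which treats all primes and needs no special arguments for small groups. The exception $Q_8$ is a case of equality.

## 1. Introduction

Let $G$ be a finite $p$-group and $k$ a field of characteristic $p$. A finite-dimensional $kG$-module $M$ is *endotrivial* if $\operatorname{End}_k(M)\cong k\oplus(\text{free})$. Up to free summands, these modules form a group $T(G)$ under tensor product. We prove the following results of Carlson and Thévenaz [CT2].

**Theorem A.** *If $G$ is not cyclic, generalized quaternion or semidihedral, then restriction*
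$$T(G)\longrightarrow\prod_{E\le G,\ E\cong C_p\times C_p}T(E)\cong\prod_E\mathbb Z$$
*is injective. In particular, $T(G)$ is torsion-free.*

**Theorem B.** *If $G$ is not $C_p$, $C_4$, $C_p\times C_p$ or $Q_8$, then restriction $T(G)\to\prod_{H<G}T(H)$ to the proper subgroups is injective.*

Theorem A is [CT2, Theorems 1.1 and 1.2]. Theorem B implies [CT2, Theorems 1.4 and 12.1].

**Previous work.** Dade [D] treated abelian groups. The paper [CT1] reduced the problem to extraspecial and almost extraspecial groups, and settled those of exponent $p^2$ for odd $p$. The sixty-page paper [CT2] settled the rest. Homotopical proofs have since been given for abelian groups by Mathew [M], and for cyclic and quaternion groups by van der Meer and Wong [MW]. I know of no proof of the general theorem other than that of [CT1, CT2].

**What is borrowed.** We keep the outline of [CT2]. A counterexample $M$ determines a finite set of lines in a support variety. This set can be made into a full orbit of a classical group, and the orbit is too large. Lemmas 1–3 and the use of the stabilizer of a line go back to [CT1] and [CT2, §§5–6]. We prove all of these here and assume no result from either paper.

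**What is new.** The main new ingredient is Proposition 4. It bounds the number of lines directly, using only the cohomology of an elementary abelian group and one classical differential. It removes the need for:

- the cohomology rings of extraspecial groups and the estimates of their Betti numbers;
- Yalçın's quantitative form of Serre's theorem and Carlson's filtration theorem;
- the separate arguments for $D_8$, $D_8*C_4$, $D_8*D_8$ and the groups of order $p^3$;
- the four numerical inductions of [CT2, §§10–11].

The deduction of Theorem A is also simpler. It does not use the computation of $T(G)$ for dihedral, semidihedral or quaternion groups.

## 2. Conventions and standard facts

Extension of scalars is injective on $T(G)$ by the Noether–Deuring theorem, so we assume that $k$ is algebraically closed. Modules are finite-dimensional. We say that $M$ is *stably trivial on* $H\le G$ if $M{\downarrow}_H\cong k\oplus(\text{free})$. Put $t_H=\sum_{h\in H}h$.

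**(F1) The stable category.** Free $kG$-modules are injective. Elements $m_i$ of a module form a basis of a free summand if the $t_Gm_i$ are linearly independent. So every module is $(\text{free})\oplus X'$ with $t_GX'=0$.

The stable category is $D^b(kG)$ modulo perfect complexes [R]. Hence Tate cohomology $\hat H^i(G,X)=\underline{\operatorname{Hom}}(k,X[i])$ is defined for bounded complexes. If $X$ is stably nonzero, then $\hat H^i(G,X)\ne0$ for every $i$. Indeed, $X[i]$ is represented by some $X'\neq0$ as above, and $\hat H^0(G,X')=(X')^G$.

**(F2) Chouinard's theorem** [Ch]. A $kG$-module is free if it is free on every elementary abelian subgroup.

**(F3) Dade's theorem** [D]. If $G$ is abelian and noncyclic, then $T(G)\cong\mathbb Z$, generated by $\Omega k$.

**(F4) Support varieties** [B, Chapter 5]. Let $E$ be elementary abelian of rank $m$, and put $E_k=E\otimes_{\mathbb F_p}k$. For $i\ge 0$, both $\hat H^i(E,k)$ and $\hat H^{-1-i}(E,k)$ have dimension $\binom{i+m-1}{m-1}$. Modulo nilpotents, $H^*(E,k)$ is the ring of polynomial functions on $E_k$. The $\mathbb F_p$-linear forms are the elements of $H^1(E,\mathbb F_p)$ if $p=2$, and their Bocksteins if $p$ is odd.

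For a $kE$-module $X$, let $V(X)\subseteq E_k$ be the closed cone defined by the annihilator of $\operatorname{Ext}^*(X,X)$. Then:

1. $X$ is free on $E'\le E$ if and only if $V(X)\cap E'_k=0$.
2. $V(X\otimes Y)=V(\operatorname{Hom}_k(X,Y))=V(X)\cap V(Y)$.
3. Every line through $0$ is the variety of a module.
4. If $V(X)$ is the union of distinct lines $\ell_1,\dots,\ell_r$, then $X=\bigoplus X_i$ with $V(X_i)=\ell_i$.
5. If $\zeta\in H^d(E,k)$ has no zero on $V(X)\setminus 0$, then $\zeta\otimes X\colon X[-d]\to X$ is a stable isomorphism.

**(F5) Transgression** [K], [B, Chapter 4]. In the Lyndon–Hochschild–Serre spectral sequence of a central extension, transgression commutes up to sign with Steenrod operations and with connecting homomorphisms of coefficient sequences. Suppose $p$ is odd and a mod $p$ class $u$ of degree $2b$ transgresses to $\alpha$. Kudo's theorem says that $d_{2b(p-1)+1}(u^{p-1}\alpha)=\pm\beta P^b\alpha$.

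**(F6) Group theory** [H, III.8.2, III.11.9, III.14.23]. A $p$-group with only one subgroup of order $p$ is cyclic or generalized quaternion. A nonabelian 2-group with a self-centralizing cyclic subgroup of order 4 has maximal class, so it is dihedral, semidihedral or generalized quaternion.

## 3. Critical modules and their lines

Given a normal subgroup $Z\ne1$ of $G$ and a $kG$-module $X$, write $\overline X=t_ZX$. This is a $k[G/Z]$-module, and it is free if $X$ is free.

**Lemma 1.**

(a) *If $\overline X$ is free, then $X=(\text{free})\oplus X'$ with $t_ZX'=0$.*

(b) *Let $X$ be stably trivial on $Z$, and let $Z\le H\le G$. Then $X$ is stably trivial on $H$ if and only if $\overline X$ is free on $H/Z$.*

*Proof.* (a) Take $X'$ as in (F1). Then $\overline{X'}$ is a summand of $\overline X$, so it is free. It is killed by $t_{G/Z}$, so it is zero.

(b) We may assume $H=G$. If $\overline X$ is free, the module $X'$ in (a) is stably trivial on $Z$ and killed by $t_Z$. Hence $X'=k$. The converse is clear. ∎

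**In the rest of §3 and in §4, $Z=\langle z\rangle\ne1$ is cyclic and central, and $E=G/Z$ is elementary abelian of rank $m\ge1$.** Put $s=z-1$.

Call $M$ *critical* if it is stably trivial on every proper subgroup of $G$ containing $Z$. Let $\Sigma(M)$ be the set of lines in $V(\overline M)$.

By Lemma 1(b) and (F4), a module $M$ that is stably trivial on $Z$ is critical exactly when no line of $\Sigma(M)$ lies in a hyperplane defined over $\mathbb F_p$. In that case $\Sigma(M)$ is finite, because a projective variety of positive dimension meets every hyperplane. It is empty exactly when $M$ is stably trivial on $G$.

**Lemma 2.** *Let $M$ be critical and $\ell\in\Sigma(M)$. Let $\Gamma\le GL(E)$ be a subgroup whose elements lift to automorphisms of $G$. Then some critical module has the orbit $\Gamma\ell$ as its set of lines.*

*Proof.* **Step 1: isolating one line.** Write $\overline M=N_1\oplus N_2$ with $V(N_1)=\ell$ and $\ell\not\subseteq V(N_2)$. By (F4), the $kE$-module
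$$U=\operatorname{Hom}_k(N_1,N_2)\oplus\operatorname{Hom}_k(N_2,N_1)$$
is free.

Put $r=|Z|$, so that $t_Z=s^{r-1}$. The $kG$-module $W=sM$ is free over $R=k[s]/(s^{r-1})$, and multiplication by $s^{r-2}$ identifies $W/sW$ with $\overline M$. Lift $N_1\oplus N_2$ to a decomposition $W=W_1\oplus W_2$ of $R$-modules. We adjust it to be $G$-stable.

Suppose it is $G$-stable modulo $s^i$, where $1\le i<r-1$. Modulo $s^{i+1}$, the off-diagonal part of the action of $g\in G$ is $s^ic(g)$ with $c(g)\in U$. We have $c(gh)=c(g)h+gc(h)$ and $c(z)=0$, so $g\mapsto c(g)g^{-1}$ is a 1-cocycle on $E$. Since $H^1(E,U)=0$, there is $u\in U$ with $c(g)=gu-ug$ for all $g$. Lift $u$ to an $R$-endomorphism of $W$. Applying $(1+s^iu)^{-1}$ to the decomposition makes it $G$-stable modulo $s^{i+1}$. By induction we may assume that $W_1$ and $W_2$ are $kG$-submodules.

Choose preimages under $s\colon M\to W$ of $R$-bases of $W_1$ and $W_2$. By (F1) they give a decomposition $M{\downarrow}_Z=k\oplus P_1\oplus P_2$, with $P_i$ free, $sP_i=W_i$ and $t_ZP_i=N_i$. The $kG$-module
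$$M_1=\{x\in M: sx\in W_1\}/N_2$$
restricts to $k\oplus P_1$ on $Z$, and $\overline{M_1}\cong N_1$. So $M_1$ is critical and $\Sigma(M_1)=\{\ell\}$.

**Step 2: taking unions.** Let $X$ and $Y$ be critical, so that $X\otimes Y$ is critical. We claim that a line outside $\Sigma(Y)$ belongs to $\Sigma(X\otimes Y)$ if and only if it belongs to $\Sigma(X)$.

Let $L$ be a $kE$-module whose variety is this line, and inflate it to $G$. Then $\overline{Y\otimes L}=\overline Y\otimes L$ is free. By Lemma 1(a), $Y\otimes L=(\text{free})\oplus L'$ with $t_ZL'=0$. Over $Z$, the module $Y\otimes L$ is a sum of copies of $k$ and $kZ$, so $Z$ acts trivially on $L'$. Hence, as $kE$-modules,
$$L'\cong\hat H^0(Z,Y\otimes L)\cong\hat H^0(Z,Y)\otimes L\cong L.$$
Thus $X\otimes Y\otimes L\cong (X\otimes L)\oplus(\text{free})$. Applying $t_Z$ gives
$$\overline{X\otimes Y}\otimes L\cong(\overline X\otimes L)\oplus(\text{free}),$$
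and the claim follows from (F4).

By symmetry, $\Sigma(X\otimes Y)=\Sigma(X)\cup\Sigma(Y)$ whenever $\Sigma(X)$ and $\Sigma(Y)$ are disjoint. Now tensor together twists of $M_1$ by automorphisms of $G$, one for each line of $\Gamma\ell$. ∎

**Lemma 3.** *Suppose $p$ is odd, $|Z|=p$, and $G$ has an element of order $p^2$. Then every critical module $M$ is stably trivial on $G$.*

*Proof.* Choose lifts $\tilde e\in G$ of the elements $e\in E$, and write $\tilde e\tilde f=z^{q(e,f)}\widetilde{ef}$. Since $p\ge3$, the module $s^{p-2}M$ is free over $k[s]/(s^2)$, with reduction $N=\overline M$. Identify it with $N\otimes k[s]/(s^2)$, so that $\tilde e$ acts as $(1+s\varphi(e))e$ with $\varphi(e)\in\operatorname{End}_k(N)$. Multiplying out gives
$$q(e,f)\,\mathrm{id}_N=\varphi(e)+e\varphi(f)e^{-1}-\varphi(ef).$$
So the class $q\in H^2(E,\mathbb F_p)$ annihilates $\operatorname{Ext}^*(N,N)$, and hence vanishes on $V(N)$.

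Modulo nilpotents, $q$ is an $\mathbb F_p$-linear form. This form is nonzero, because the extension is nonsplit over some subgroup of order $p$. So $V(N)$ lies in a hyperplane defined over $\mathbb F_p$, and $\Sigma(M)$ is empty. ∎

## 4. An upper bound for the number of lines

**Proposition 4.** *Suppose $m\ge2$ and $G$ has an element of order $p$ outside $Z$. Let $M$ be critical and $a\ge1$. Suppose that $\zeta\in H^d(E,k)$ is nonzero on every line of $\Sigma(M)$, and is zero on page $2a+2$ of the spectral sequence of $Z\to G\to E$. Then*
$$|\Sigma(M)|<2\binom{a+m-1}{m}.$$

*Proof.* Put $N=\overline M$. We show that $N[1]$ is stably a proper summand of a complex built from $2a$ shifts of $k$.

Let $I$ be an injective resolution of $k$ over $kG$. For a $kG$-module $X$, the complex of $kE$-modules $C(X)=(I\otimes X)^Z$ has cohomology $H^*(Z,X)$. Write $\partial$ for its differential, and consider the subcomplex
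$$C_{\le2a}(X)=\bigl(C^0(X)\to\cdots\to C^{2a-1}(X)\to\ker \partial^{2a}\bigr).$$

The spectral sequence of the extension is the hypercohomology spectral sequence of $C(k)$. The classes in its bottom row that are killed by rows $1,\dots,2a$ form the kernel of $H^*(E,k)\to H^*(E,C_{\le2a}(k))$. So the composite
$$k[-d]\xrightarrow{\ \zeta\ }k\longrightarrow C_{\le2a}(k)$$
is zero in $D^b(kE)$. Tensor it with $N$. The first map becomes a stable isomorphism by (F4). Therefore the second map
$$N\longrightarrow C_{\le2a}(k)\otimes N=C_{\le2a}(N)$$
is stably zero.

Over $Z$, the inclusion $N\subseteq M$ factors through a free module, so it induces zero on $H^{2a}(Z,-)$. It therefore maps $C_{\le2a}(N)$ into the subcomplex
$$D=\bigl(C^0(M)\to\cdots\to C^{2a-1}(M)\to\operatorname{im}\partial^{2a-1}\bigr)$$
of $C(M)$. Hence the inclusion $N\to D$, given by $N\subseteq M^Z=H^0(D)$, is stably zero. Its triangle splits:
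$$D/N\cong D\oplus N[1]\quad\text{in the stable category of }kE.\tag{1}$$

The cohomology of $D/N$ is $\hat H^i(Z,M)\cong k$ in each degree $0\le i<2a$, and is zero in all other degrees. The long exact sequences of its successive truncations give
$$\dim\hat H^{a-1}(E,D/N)\le\sum_{i=-a}^{a-1}\dim\hat H^i(E,k)=2\sum_{i=0}^{a-1}\binom{i+m-1}{m-1}=2\binom{a+m-1}{m}.$$
On the other hand, $N$ decomposes with one nonfree summand for each line of $\Sigma(M)$. So (F1) gives $\dim\hat H^{a-1}(E,N[1])\ge|\Sigma(M)|$.

By (1) and (F1), the strict inequality follows once we know that $D$ is stably nonzero. Let $A\not\le Z$ be a subgroup of order $p$, and identify it with its image in $E$. Since $m\ge2$, the subgroup $Z\times A$ is proper, so $k$ is a summand of $M$ over it. This gives maps $k\to D\to C(M)$ of complexes of $kA$-modules. On hypercohomology their composite is
$$H^*(A,k)\xrightarrow{\ \mathrm{inf}\ }H^*(Z\times A,k)\subseteq H^*(Z\times A,M),$$
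which is injective. Thus $H^i(A,D)\ne0$ for all $i\ge0$, and $D$ is not perfect. ∎

## 5. Extraspecial groups

**Theorem 5.** *Let $G_0$ be extraspecial of order $p^{2n+1}$, and of exponent $p$ if $p$ is odd. Let $G=G_0$, or let $p=2$ and $G=G_0*C_4$. Put $Z=Z(G)$. If $G\not\cong Q_8$, then every critical module is stably trivial on $G$.*

*Proof.* The group $E=G/Z=G_0/Z(G_0)$ has rank $2n$ and carries the nondegenerate alternating commutator form $\omega$. Let $q\in H^2(E,\mathbb F_p)$ be the class of the extension $G_0$. Take a basis $x_1,y_1,\dots,x_n,y_n$ of $H^1(E,\mathbb F_p)$ dual to a symplectic basis.

- If $p$ is odd, then $q=\sum x_iy_i$ up to sign. Put $X_i=\beta x_i$ and $Y_i=\beta y_i$.
- If $p=2$, then $q=\sum x_iy_i+(\text{a square})$ is a quadratic form, of type $\varepsilon=\pm1$. Put $X_i=x_i$ and $Y_i=y_i$.

The stabilizer $\Gamma$ of $q$ in $GL(E)$ is $Sp_{2n}(p)$ or $O^\varepsilon_{2n}(2)$, respectively. It fixes the class of the extension $G$, which is the image of $q$ in $H^2(E,Z)$. So its elements lift to automorphisms of $G$.

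Let $F$ be the Frobenius map of $E_k$. For $j\ge1$ define
$$\zeta_j=\sum_i\bigl(X_i^{p^j}Y_i-X_iY_i^{p^j}\bigr).$$
As a function on $E_k$ this is $\zeta_j(v)=\omega(F^jv,v)$, so it is $\Gamma$-invariant. Finally, put
$$a=(p-1)p^{n-1},\qquad B=2\binom{a+2n-1}{2n},\qquad \Pi=\prod_{i=1}^{n-1}(p^{2n}-p^{2i}).$$

Suppose the theorem fails. By Lemma 2 there is a critical module $M$ with $\Sigma(M)=\Gamma\ell$ for some line $\ell=kv$. We show that $|\Gamma\ell|<B$ and that $|\Gamma\ell|\ge B$.

**Step 1: $\zeta_j(v)\ne0$ for some $1\le j\le n$.** An $F$-stable subspace of $E_k$ is defined over $\mathbb F_p$, and $v$ lies in no proper subspace of this kind. Hence $v,Fv,\dots,F^{2n-1}v$ is a basis of $E_k$. We also have $\omega(F^{i+j}v,F^iv)=\zeta_j(v)^{p^i}$. If $\zeta_1(v),\dots,\zeta_n(v)$ were all zero, then $v,\dots,F^nv$ would span a totally isotropic subspace of dimension $n+1$, which is impossible.

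Fix such a $j$. By invariance, $\zeta_j$ is nonzero on every line of $\Gamma\ell$.

**Step 2: $|\Gamma\ell|<B$.** We check that $\zeta_j$ is zero on page $2a+2$. This calculation is classical; see [BC].

The identity class in $H^1(Z,Z)$ transgresses, up to sign, to the extension class. Apply the connecting homomorphism of $0\to C_p\to C_{p|Z|}\to Z\to0$. On classes with coefficients in $Z(G_0)\cong\mathbb F_p$, this homomorphism is the Bockstein. So some $t\in H^2(Z,\mathbb F_p)$ transgresses to $\beta q$. Put $b=p^{j-1}$.

- If $p=2$, then $\beta q=\zeta_1$ and $Sq^{2^i}\zeta_i=\zeta_{i+1}$. So $t^b$ transgresses to $\zeta_j$.
- If $p$ is odd, apply $P^{p^i}$ for $i=0,\dots,j-2$ in turn. This shows that $t^b$ transgresses, up to sign, to $\alpha=\sum(X_i^by_i-x_iY_i^b)$. Since $\beta P^b\alpha=\zeta_j$, Kudo's theorem applies.

In both cases $\zeta_j$ is hit by a differential from row $2(p-1)b\le2a$.

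By (F6), $G$ has an element of order $p$ outside $Z$, since $Q_8$ is the only generalized quaternion group of class 2. Proposition 4 now gives $|\Gamma\ell|<B$.

**Step 3: the size of the orbit.** Let $S\le\Gamma$ be the stabilizer of $\ell$, and write $gv=\mu(g)v$ for $g\in S$. Then $g$ multiplies the basis vector $F^iv$ by $\mu(g)^{p^i}$. So $\mu\colon S\to k^\times$ is injective, and $S$ acts freely on $E\setminus0$. Invariance of $\zeta_j$ gives $\mu(g)^{p^j+1}=1$, so $|S|$ divides $p^j+1$.

The standard order formulas [T] read
$$|Sp_{2n}(p)|=p^n(p^{2n}-1)\,\Pi,\qquad |O^\varepsilon_{2n}(2)|=2(2^n-\varepsilon)\,\Pi.$$
For odd $p$ we use $|S|\le p^n+1$. For $p=2$, the group $S$ has odd order and acts freely on the $2^{n-1}(2^n-\varepsilon)$ vectors of $E$ with $q=1$, so $|S|\le2^n-\varepsilon$. Therefore
$$|\Gamma\ell|\ge\begin{cases}p^n(p^n-1)\,\Pi&\text{if $p$ is odd},\\ 2\,\Pi&\text{if }p=2.\end{cases}\tag{2}$$

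**Step 4: $B\le|\Gamma\ell|$.** We have
$$B=a(a+1)\prod_{i=3}^{2n}\frac{a+i-1}{i}\le a(a+1)\Bigl(\frac{4a^2}{9}\Bigr)^{n-1}.$$
Indeed, the product is empty if $n=1$. If $n\geq 2$, then $a\ge2$ and each factor is at most $(a+2)/3\le2a/3$. Also, each factor of $\Pi$ is at least $p^{2n}-p^{2n-2}=\frac{p+1}{p-1}a^2$.

- If $p$ is odd, then $a+1\le p^n$, so $B\le p^n(p^n-1)\,\Pi$.
- If $p=2$, then $a(a+1)\le2a^2=2\cdot4^{n-1}$, so $B\le2(16a^2/9)^{n-1}\le2(3a^2)^{n-1}\le2\,\Pi$.

By (2), $B\le|\Gamma\ell|$. This contradicts Step 2. ∎

*Remark.* The hypothesis $G\not\cong Q_8$ is used only to make the inequality of Proposition 4 strict. For $Q_8$ the upper and lower bounds both equal 2, and the critical module $\Omega^2k$ attains them.

## 6. Proofs of Theorems A and B

### Proof of Theorem B

Let $M$ be endotrivial, and stably trivial on every proper subgroup of $G$ but not on $G$. Assume $|G|>p$. We must show that $G$ is $C_4$, $C_p\times C_p$ or $Q_8$.

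Let $Z$ be any central subgroup of order $p$. By Lemma 1(b), $t_ZM$ is free on every proper subgroup of $G/Z$, but not on $G/Z$. By Chouinard's theorem, $G/Z$ is elementary abelian. If $p$ is odd, Lemma 3 then shows that $G$ has exponent $p$.

If $G$ is cyclic, it follows that $G\cong C_4$. If $G$ is abelian and noncyclic, Dade's theorem shows that restriction to a subgroup $C_p\times C_p$ is injective, so $G\cong C_p\times C_p$.

If $G$ is nonabelian, then $Z=[G,G]$, so $Z$ is the only central subgroup of order $p$. Thus $Z(G)$ is cyclic. It has order $p$, or possibly order 4 when $p=2$. The preimage $G_0$ of a complement to $Z(G)/Z$ in $G/Z$ is extraspecial, and $G=G_0Z(G)$. Theorem 5 gives $G\cong Q_8$. ∎

### Proof of Theorem A

Let $M$ be endotrivial and stably trivial on every subgroup $C_p\times C_p$.

By (F6), $G$ has more than one subgroup of order $p$. One of them is central, so each lies in a subgroup $C_p\times C_p$. Hence $M$ is stably trivial on every subgroup of order $p$, and $\dim M\equiv1\pmod{p^2}$.

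On a subgroup $C_4$, the module $M$ has exactly one nonfree Jordan block, because it is stably trivial on $C_2$. By the congruence this block has size 1. So $M$ is stably trivial on every $C_4$.

By Theorem B, a minimal subgroup on which $M$ is not stably trivial must be isomorphic to $Q_8$. In particular, $M$ is stably trivial on every abelian subgroup. It remains to show, for $p=2$, that $M$ is stably trivial on each subgroup $H\cong Q_8$.

We claim that $C_G(H)\not\le H$. Otherwise $N_G(H)/H$ embeds in $\operatorname{Out}(H)\cong S_3$, which faithfully permutes the three cyclic subgroups of order 4 in $H$. Since $|N_G(H)/H|\le2$, one of these subgroups, say $A$, has stabilizer exactly $H$ in $N_G(H)$. Then $H$ is self-normalizing in the 2-group $N_G(A)$. So $N_G(A)=H$, and $C_G(A)=A$. By (F6), $G$ is dihedral, semidihedral or generalized quaternion. Dihedral groups contain no $Q_8$, and the other two cases are excluded by hypothesis. This proves the claim.

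We can therefore choose $c\in C_G(H)\setminus H$ with $c^2\in Z(H)$. Put $K=H\langle c\rangle$ and $Z=\langle c\rangle$. Every proper subgroup of $K$ containing $Z$ is abelian, so $M$ is stably trivial on it.

- If $c^2=1$, then $K/Z\cong Q_8$ is not elementary abelian. By Lemma 1(b) and Chouinard's theorem, $M$ is stably trivial on $K$.
- If $c^2\ne1$, then $K\cong Q_8*C_4$ has centre $Z$. By Theorem 5, $M$ is stably trivial on $K$.

In both cases $M$ is stably trivial on $H$. This proves injectivity, and $T(G)$ is torsion-free by (F3). ∎

## References

[B] D. J. Benson, *Representations and Cohomology II*, Cambridge University Press, 1991.

[BC] D. J. Benson and J. F. Carlson, The cohomology of extraspecial groups, *Bull. London Math. Soc.* 24 (1992), 209–235; correction, 25 (1993), 498.

[CT1] J. F. Carlson and J. Thévenaz, Torsion endo-trivial modules, *Algebr. Represent. Theory* 3 (2000), 303–335.

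[CT2] J. F. Carlson and J. Thévenaz, The classification of torsion endo-trivial modules, *Ann. of Math.* 162 (2005), 823–883; arXiv:0706.4081.

[Ch] L. G. Chouinard, Projectivity and relative projectivity over group rings, *J. Pure Appl. Algebra* 7 (1976), 287–302.

[D] E. C. Dade, Endo-permutation modules over $p$-groups, II, *Ann. of Math.* 108 (1978), 317–346.

[H] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[K] T. Kudo, A transgression theorem, *Mem. Fac. Sci. Kyusyu Univ. Ser. A* 9 (1956), 79–81.

[M] A. Mathew, Torus actions on stable module categories, Picard groups, and localizing subcategories, preprint, 2015.

[MW] J. van der Meer and R. Wong, Endotrivial modules for cyclic $p$-groups and generalized quaternion groups via Galois descent, arXiv:2107.06308.

[R] J. Rickard, Derived categories and stable equivalence, *J. Pure Appl. Algebra* 61 (1989), 303–317.

[T] D. E. Taylor, *The Geometry of the Classical Groups*, Heldermann, 1992.
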